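\documentclass[10pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Sol}{\mathcal{S}}

\begin{document}

\title[A short proof of the generalized Harnack inequality]{A short proof of the generalized Harnack inequality for nonhomogeneous elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Julin's Harnack inequality for uniformly elliptic equations in nondivergence form with a non-Lipschitz drift term. We deduce it by two elementary chain arguments from the classical estimates for equations without drift. The proof applies to a larger class of drift terms than the original one. An example shows that in dimensions $n\geq 3$ it cannot be extended to all of them.
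\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Krylov and Safonov \cite{KS}, extended to viscosity solutions by Caffarelli \cite{C,CC}, a nonnegative solution of a homogeneous, uniformly elliptic equation in $B_{2R}(x_0)\subset\R^n$ satisfies
\begin{equation}\label{classical}
\sup_{B_R(x_0)}u\leq C\inf_{B_R(x_0)}u .
\end{equation}
Here we study uniformly elliptic equations $F(D^2u,Du,x)=0$ with a drift term, $|F(0,p,x)|\leq\phi(|p|)$. Their solutions satisfy, in the viscosity sense,
\begin{equation}\label{model}
\Pu^+(D^2u)\geq-\phi(|Du|)\qquad\text{and}\qquad \Pu^-(D^2u)\leq\phi(|Du|),
\end{equation}
where $\Pu^\pm$ are the Pucci operators with ellipticity constants $0<\lambda\leq\Lambda$.

If $\phi$ is not bounded by a linear function, then \eqref{classical} fails in general. For drift terms of at most quadratic growth there are substitutes which contain an additive term and a constant depending on $\sup u$, see \cite{Tr,Im}. Julin \cite{J} found an inequality with neither of these defects. He assumes that $\phi(t)=\eta(t)t$ and that the following conditions hold.
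\begin{itemize}
\item[(P1)] The function $\phi:[0,\infty)\to[0,\infty)$ is increasing and is locally Lipschitz in $(0,\infty)$. The function $\eta\geq1$ is nonincreasing on $(0,1)$ and nondecreasing on $[1,\infty)$.
\item[(P2)] $\frac{t\eta'(t)}{\eta(t)}\log\eta(t)\to0$ as $t\to\infty$.
\item[(P3)] $\eta(st)\leq\Lambda_0\eta(s)\eta(t)$ for some constant $\Lambda_0$ and all $s,t>0$.
\end{itemize}

\begin{theorem}[Julin]\label{julin}
Assume {\rm(P1)--(P3)} and let $R\leq1$. Let $u\in C(B_{2R}(x_0))$ be nonnegative and satisfy \eqref{model} in $B_{2R}(x_0)$. Then $m=\inf_{B_R(x_0)}u$ and $M=\sup_{B_R(x_0)}u$ satisfy
\begin{equation}\label{harnack}
\int_m^M\frac{dt}{R^2\phi(t/R)+t}\leq C,
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda$ and $\phi$.
\end{theorem}

This inequality quantifies the strong minimum principle under the Osgood condition, and it yields the sharp Harnack inequality for $p(x)$-harmonic functions \cite{J}. The proof in \cite{J} rebuilds the Krylov--Safonov theory for \eqref{model}. After a barrier construction and a measure estimate, it bounds the layers between consecutive level sets by a Vitali covering and the relative isoperimetric inequality. It then iterates these bounds through three different regimes and ends with a blow-up argument. The related results for semilinear equations \cite{J2} and for parabolic equations \cite{A} also rest on new estimates for level sets.

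We show that the classical theory can be used as it stands, and that no further measure estimate is needed. The only property of $\phi$ that we use, apart from monotonicity, is
\begin{equation}\label{growth}
\phi(st)\leq A\,s^{1+\delta}\phi(t)\qquad\text{for all } s\geq1,\ t>0 .
\end{equation}
Conditions (P1) and (P2) imply \eqref{growth} for every $\delta>0$, with $A=A(\phi,\delta)$ (Proposition \ref{slow}). Theorem \ref{julin} is therefore contained in the following result.

\begin{theorem}\label{main}
There is $\delta=\delta(n,\lambda,\Lambda)>0$ with the following property. Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing and satisfy \eqref{growth} for some $A\geq1$, and let $R>0$. Then every nonnegative $u\in C(B_{2R}(x_0))$ which satisfies \eqref{model} in $B_{2R}(x_0)$ obeys \eqref{harnack}, with $C$ depending only on $n,\lambda,\Lambda$ and $A$.
\end{theorem}

In particular, (P3) and the restriction $R\leq1$ are unnecessary, and $\phi(t)=t+t^{1+\delta}$ is admissible. It is suggested in \cite{J} that Theorem \ref{julin} might hold for every increasing and continuous $\phi$. We show in Section \ref{example} that this is false when $n\geq3$.

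Our only external input is the pair of textbook estimates for the Pucci operators \emph{without gradient terms}, recalled in Theorem \ref{KSC}. The nonhomogeneity is treated in three steps. First, if $v$ lies between two positive constants and the drift is small, then $\sqrt v$ is a supersolution and $v^2$ is a subsolution of an equation without drift. This gives a Harnack inequality in which the upper bound for $v$ affects the admissible size of the drift, but not the constant. Second, we remove the upper bound by a downward induction over dyadic scales. This is the key step. Third, we apply the resulting estimate along a line segment, in balls of radius comparable to $t/\phi(t)$. The sum of the radii is bounded, and it is a Riemann sum for the integral in \eqref{harnack}.

Several of these ideas have a history. Absorbing a quadratic gradient term by a change of unknown is classical, see \cite{Tr} and \cite[Section 5]{Im}. The induction is a variant of the construction of a blow-up sequence in \cite[Section 4.2]{CC}, and is related to the doubling lemma of \cite{PQS}. The length scale $t/\phi(t)$ comes from \cite{J}. A parabolic Harnack inequality at this scale is proved in \cite{A} by a covering argument. Harnack chains adapted to the size of the lower order terms are used in \cite{SS}.

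Section 2 fixes the notation and verifies \eqref{growth}. Section 3 contains the proof of Theorem \ref{main}. Section 4 gives the example and is not needed for the proof.

\section{Preliminaries}

We follow the sign convention of \cite{J}. Thus $\Pu^+(X)$ is the maximum, and $\Pu^-(X)$ the minimum, of $-\operatorname{Tr}(aX)$ over symmetric matrices $a$ with $\lambda I\leq a\leq\Lambda I$. For every $\xi\in\R^n$ it follows that
\begin{equation}\label{rankone}
\Pu^+(X-\xi\otimes\xi)\geq\Pu^+(X)+\lambda|\xi|^2,\qquad
\Pu^-(X+\xi\otimes\xi)\leq\Pu^-(X)-\lambda|\xi|^2 .
\end{equation}
We call a constant \emph{universal} if it depends only on $n,\lambda$ and $\Lambda$.

\begin{definition}
Let $g:[0,\infty)\to[0,\infty)$. We write $u\in\Sol(g)$ in $\Omega$ if $u\in C(\Omega)$ satisfies \eqref{model} with $g$ in place of $\phi$. This means that $\Pu^+(D^2\vphi)\geq-g(|D\vphi|)$ at every point where a $C^2$ function $\vphi$ locally touches $u$ from below, and $\Pu^-(D^2\vphi)\leq g(|D\vphi|)$ at every point where it locally touches $u$ from above.
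\end{definition}

The class $\Sol(g)$ grows with $g$ and is invariant under adding constants. If $u\in\Sol(g)$ and $r,h>0$, then
\begin{equation}\label{scaling}
\frac{u(x+r\,\cdot\,)}{h}\in\Sol(\tilde g),\qquad\text{where}\quad\tilde g(s)=\frac{r^2}{h}\,g\Big(\frac{hs}{r}\Big).
\end{equation}

We recall the weak Harnack inequality and the local maximum principle \cite[Theorem 4.8]{CC}. They are stated there for cubes, and the usual scaling and covering give the version for balls.

\begin{theorem}\label{KSC}
Let $w\in C(B_2)$ be nonnegative and let $f\geq0$ be a constant.
\begin{itemize}
\item[(i)] If $\Pu^+(D^2w)\geq-f$ in $B_2$ in the viscosity sense, then
\[
\|w\|_{L^{p_0}(B_{3/2})}\leq C\big(\inf_{B_1}w+f\big),
\]
where $p_0>0$ and $C$ are universal.
\item[(ii)] If $\Pu^-(D^2w)\leq f$ in $B_2$ in the viscosity sense, then for every $p>0$
\[
\sup_{B_1}w\leq C\big(\|w\|_{L^{p}(B_{3/2})}+f\big),
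\]
where $C$ depends only on $n,\lambda,\Lambda$ and $p$.
\end{itemize}
\end{theorem}

The next proposition reduces Theorem \ref{julin} to Theorem \ref{main}.

\begin{proposition}\label{slow}
If $\phi$ satisfies {\rm(P1)} and {\rm(P2)}, then for every $\delta>0$ there is $A\geq1$ such that \eqref{growth} holds.
\end{proposition}

\begin{proof}
By monotonicity, either $\eta\equiv1$ on $[1,\infty)$, or $\log\eta(t)$ is bounded below by a positive constant for large $t$. In both cases (P2) gives $t_0\geq1$ such that $(\log\eta)'(t)\leq\delta/t$ for a.e.\ $t\geq t_0$. Consider the increment of $\log\eta$ over $[t,st]$. The part of this interval in $(0,1]$ contributes at most $0$, the part in $[1,t_0]$ at most $\log\eta(t_0)$, and the rest at most $\delta\log s$. Hence $\eta(st)\leq\eta(t_0)s^\delta\eta(t)$, and we take $A=\eta(t_0)$.
\end{proof}

\section{Proof of the Harnack inequality}

We start with functions for which an upper bound $T$ is known. It is essential that the constant $H$ below does not depend on $T$.

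\begin{lemma}\label{bounded}
There is a universal constant $H\geq1$ such that the following holds for every $T\geq1$. If $v\in\Sol(g)$ and $1\leq v\leq T$ in $B_2$, where
\[
g(s)\leq\frac1T\Big(1+\frac\lambda2s^2\Big)\qquad\text{for all }s\geq0,
\]
then $v\leq Hv(0)$ in $\bar B_1$.
\end{lemma}

\begin{proof}
Suppose that a $C^2$ function $\zeta$ touches $\sqrt v$ from below. Near the contact point we may write $\zeta=\sqrt\vphi$, where $\vphi$ touches $v$ from below. At that point $\vphi=v$ and $g(|D\vphi|)\leq(1+\frac\lambda2|D\vphi|^2)/v$, so by \eqref{rankone}
\[
\Pu^+(D^2\zeta)=\frac1{2\sqrt v}\,\Pu^+\Big(D^2\vphi-\frac{D\vphi\otimes D\vphi}{2v}\Big)
\geq\frac1{2\sqrt v}\Big(-g(|D\vphi|)+\frac{\lambda|D\vphi|^2}{2v}\Big)\geq-1 .
\]
Likewise, if $\zeta$ touches $v^2$ from above, then $\zeta=\vphi^2$, where $\vphi$ touches $v$ from above. At the contact point
\[
\Pu^-(D^2\zeta)=2v\,\Pu^-\Big(D^2\vphi+\frac{D\vphi\otimes D\vphi}{v}\Big)
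\leq2v\Big(g(|D\vphi|)-\frac{\lambda|D\vphi|^2}{v}\Big)\leq2 .
\]
We may thus apply Theorem \ref{KSC} (ii) to $v^2$ with $p=p_0/4$, and Theorem \ref{KSC} (i) to $\sqrt v$. Since $v(0)\geq1$, we obtain
\[
\sup_{B_1}v^2\leq C\big(\|v^2\|_{L^{p_0/4}(B_{3/2})}+2\big)=C\big(\|\sqrt v\|^4_{L^{p_0}(B_{3/2})}+2\big)\leq C'v(0)^2
\]
with universal constants $C$ and $C'$.
\end{proof}

We now fix the universal constants
\[
K=2H^4,\qquad T=1+K^2,\qquad\eps=\frac{\min\{1,\lambda\}}{2T},\qquad\delta=\frac{\log2}{\log(2K)} .
\]
Note that $(2K)^\delta=2$ and that $\eps,\delta\leq\frac12$. This is the $\delta$ of Theorem \ref{main}.

In the next lemma the size of $\sup v$ plays no role. The idea is that the estimate at one scale supplies the upper bound which Lemma \ref{bounded} requires at the next larger scale.

\begin{lemma}\label{unbounded}
Let $v\in\Sol(g)$ be nonnegative and bounded in $B_2$, where $g(s)\leq\eps(1+s^{1+\delta})$ for all $s\geq0$. If $v(0)\leq1$, then $v\leq K$ in $\bar B_1$.
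\end{lemma}

\begin{proof}
For $k=0,1,2,\dots$ consider the statement
\begin{equation}\tag{$S_k$}
|x|\leq2-2^{1-k}\ \text{ and }\ v(x)\leq K^k\qquad\Longrightarrow\qquad v\leq K^{k+1}\ \text{ in }\bar B_{2^{-k}}(x).
\end{equation}
The ball on the right is contained in $\bar B_{2-2^{-k}}\subset B_2$. Since $v$ is bounded, $(S_k)$ is true for all large $k$. The lemma asserts $(S_0)$, so it suffices to show that $(S_{k+1})$ implies $(S_k)$.

Assume $(S_{k+1})$. Let $x$ be as in $(S_k)$ and let $y\in\bar B_{2^{-k}}(x)$. Put $r=2^{-k-2}$ and $z_i=x+\frac i4(y-x)$, so that $|z_{i+1}-z_i|\leq r$. We claim that
\begin{equation}\label{foursteps}
K^k+v(z_i)\leq2H^iK^k\qquad\text{for }i=0,\dots,4 .
\end{equation}
For $i=4$ this gives $v(y)\leq K^{k+1}$, as required.

The case $i=0$ is the assumption on $x$. Suppose that \eqref{foursteps} holds for some $i\leq3$. Then $v(z_i)\leq K^{k+1}$ and $|z_i|\leq2-2^{-k}$. Hence $(S_{k+1})$ gives $v\leq K^{k+2}$ in $B_{2r}(z_i)$, and the function
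\[
w=1+K^{-k}v(z_i+r\,\cdot\,)
\]
satisfies $1\leq w\leq T$ in $B_2$. Moreover, $r^{1-\delta}K^{k\delta}\leq2^{-k}(2K)^{k\delta}=1$. Therefore \eqref{scaling} shows that $w\in\Sol(\tilde g)$ with
\[
\tilde g(s)\leq\eps\big(r^2K^{-k}+r^{1-\delta}K^{k\delta}s^{1+\delta}\big)\leq\eps(2+s^2)\leq\frac1T\Big(1+\frac\lambda2s^2\Big).
\]
Lemma \ref{bounded} applied to $w$ yields $K^k+v(z_{i+1})\leq H(K^k+v(z_i))$, which proves \eqref{foursteps} for $i+1$.
\end{proof}

It remains to iterate Lemma \ref{unbounded} along a segment.

\begin{proof}[Proof of Theorem \ref{main}]
Set $\Phi(t)=R^2\phi(t/R)+t$. This function is increasing and satisfies \eqref{growth} with the same $A$ as $\phi$. After replacing $u$ by $u(x_0+R\,\cdot\,)$, we have $u\in\Sol(\Phi)$ in $B_2$. It is enough to bound $\int_a^b dt/\Phi(t)$ whenever $x,y\in B_1$ and $u(x)<a<b=u(y)$, since we may then let $a\downarrow m$ and $b\uparrow M$.

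Let $c=\eps/A$ and $L=(AK)^2$. To each slope $t>0$ we associate a radius and a height,
\[
r(t)=\frac{c\,t}{\Phi(t)}\leq\frac12,\qquad h(t)=t\,r(t).
\]
For $z\in B_1$ the function $u(z+r(t)\,\cdot\,)/h(t)$ is bounded in $B_2$. By \eqref{scaling} it belongs to $\Sol(g)$ with
\[
g(s)=c\,\frac{\Phi(st)}{\Phi(t)}\leq\eps(1+s^{1+\delta}),
\]
where we used monotonicity for $s\leq1$ and \eqref{growth} for $s\geq1$. Also by \eqref{growth},
\[
h(Lt)\geq A^{-1}L^{1-\delta}h(t)\geq Kh(t).
\]
Lemma \ref{unbounded} therefore gives
\begin{equation}\label{step}
z\in B_1\ \text{ and }\ u(z)\leq h(t)\qquad\Longrightarrow\qquad u\leq h(Lt)\ \text{ in }\bar B_{r(t)}(z).
\end{equation}

Put $t_k=L^ka$ and $r_k=r(t_k)$ for $k\geq0$, and let $N$ be the largest index with $t_N<b$. Since $\Phi$ is increasing,
\begin{equation}\label{riemann}
\int_a^b\frac{dt}{\Phi(t)}\leq\sum_{k=0}^N\frac{t_{k+1}-t_k}{\Phi(t_k)}\leq\frac Lc\sum_{k=0}^Nr_k .
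\end{equation}
Let $k_0$ be the first index with $h(t_{k_0})\geq a$. It exists because $h(t_k)\geq K^kh(a)$. For $k<k_0$ we have $r_k<a/t_k=L^{-k}$, so these indices contribute at most $2$ to the last sum in \eqref{riemann}.

If $N\geq k_0$, we start from $x_{k_0}=x$ and move along the segment towards $y$, with steps
\[
|x_{k+1}-x_k|=\min\{r_k,|y-x_k|\}.
\]
Since $u(x)<a\leq h(t_{k_0})$, induction and \eqref{step} give $u(x_k)\leq h(t_k)$ for all $k\geq k_0$. In particular $u(x_N)\leq t_N<u(y)$, so $x_N\neq y$. Hence every step before $x_N$ had the full length $r_k$, and
\[
\sum_{k=k_0}^Nr_k=|x_N-x|+r_N\leq3 .
\]
In either case $\sum_{k=0}^Nr_k\leq5$. Now \eqref{riemann} proves \eqref{harnack} with $C=5L/c=5A^3K^2/\eps$.
\end{proof}

\section{On drift terms of power growth}\label{example}

We finish by showing that some restriction on the growth of $\phi$ is necessary. The example is a high ridge along a thin tube. Inside the tube the gradient is large enough to dominate the Laplacian, and outside it the function is harmonic and small.

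\begin{proposition}\label{ridge}
Let $n\geq3$ and $q>\frac n{n-2}$. For all small $\tau>0$ there is a smooth nonnegative function $u_\tau$ in $B_2$ such that $\lambda|\Delta u_\tau|\leq|Du_\tau|^q$ and, as $\tau\to0$,
\[
\inf_{B_1}u_\tau\to0,\qquad\sup_{B_1}u_\tau\to\infty .
\]
\end{proposition}

\begin{proof}
Choose $\sigma$ with $\frac2{q-1}<\sigma<n-2$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Write $x=(x',x_n)$ and $\rho=|x'|$, and for $\tau<\frac14$ define
\[
u_\tau(x)=\tau^{-\sigma}\Big((x_n+2)\,\chi(\rho/\tau)+\tau^{n-2}\int_\rho^2\big(1-\chi(2s/\tau)\big)s^{2-n}\,ds\Big).
\]
This function is smooth and nonnegative in $B_2$, and it is harmonic where $\rho>2\tau$. Where $\rho\leq2\tau$ we have $|\Delta u_\tau|\leq C\tau^{-\sigma-2}$ with $C$ independent of $\tau$, and also $|Du_\tau|\geq2^{2-n}\tau^{-\sigma}$. Indeed, $\partial_nu_\tau=\tau^{-\sigma}$ for $\rho\leq\tau$, while $-\partial_\rho u_\tau\geq\tau^{-\sigma}(\tau/\rho)^{n-2}$ for $\tau\leq\rho\leq2\tau$. Since $\sigma q>\sigma+2$, the differential inequality holds for small $\tau$. Finally, $u_\tau(0)\geq2\tau^{-\sigma}$, and $u_\tau(e_1/2)$ is a fixed multiple of $\tau^{n-2-\sigma}$.
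\end{proof}

Because $\Pu^-(D^2u)\leq-\lambda\Delta u\leq\Pu^+(D^2u)$, the functions $u_\tau$ satisfy \eqref{model} with $\phi(t)=\max\{t,t^q\}$. For $R=1$ the integral in \eqref{harnack} diverges as $\tau\to0$. This $\phi$ satisfies (P1) and (P3), so (P2) cannot simply be omitted from Theorem \ref{julin}. It also satisfies \eqref{growth} with $\delta=q-1$, so for $n\geq3$ the exponent in Theorem \ref{main} cannot exceed $\frac2{n-2}$.

\end{document}
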